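\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ngo}{\mathfrak{n}}
\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\hg}{\mathfrak{h}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gl}{\mathrm{GL}}
\newcommand{\Sl}{\mathrm{SL}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\ad}{\operatorname{ad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Anosov diffeomorphisms from a linear recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J. Lauret proved that if $N$ is the simply connected Lie group attached to a graded
rational Lie algebra, then some compact nilmanifold $(N\times N)/\Gamma$ carries an Anosov
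automorphism. We derive this theorem from three one-line identities: two instances of the
law of exponents and a three-term recurrence. No structure constants or matrices are
computed, and no number theory is used.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The question of which compact manifolds carry an Anosov diffeomorphism goes back to
S. Smale \cite{Sml}. His survey also contains the first example beyond tori, an
automorphism of a $6$-dimensional nilmanifold due to A. Borel. For nilmanifolds the
question is algebraic, by the work of J. Franks \cite{Frn} and A. Manning \cite{Mnn}, and
J. Lauret \cite{Lrt} put it in the following terms.

\begin{definition}\label{anolie}
A linear map is {\it hyperbolic} if it has no eigenvalue on the unit circle. A Lie algebra
of dimension $d$ over $\QQ$ is {\it Anosov} if one of its hyperbolic automorphisms is
represented, in a suitable basis, by an element of $\Gl(d,\ZZ)$.
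\end{definition}

Let $\ngo$ be a rational Lie algebra graded by the positive integers, and write
$\ngo^\RR=\ngo\otimes\RR$. The main theorem of \cite{Lrt} says that
$\ngo^\RR\oplus\ngo^\RR$ has a rational form which is Anosov, so that the corresponding
group $N\times N$ covers a nilmanifold with an Anosov diffeomorphism (see Remark
\ref{form} on the wording used there). We know of four proofs.

\begin{itemize}
\item[(i)] Lauret \cite[Theorem 3.1]{Lrt}, following L. Auslander and J. Scheuneman
\cite{AS}, writes down a basis involving $\sqrt{a^2-1}$. He computes its three families of
brackets and then the matrix of the automorphism.

\item[(ii)] Lauret and C. Will \cite[Theorem 3.2]{LW}, on a suggestion of F. Grunewald,
treat any number $s\geq 2$ of summands, again by checking integrality in an explicit basis.
As we recall it, their basis consists of vectors $(\lambda_1^kX,\dots,\lambda_s^kX)$ with
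$0\leq k<s$, where the $\lambda_j$ are the eigenvalues of a matrix in $\Gl(s,\ZZ)$.

\item[(iii)] J. Der\'e \cite[Theorem 3.1]{Dr} avoids these computations. He first proves
a Galois descent theorem for Lie algebras with an automorphism, and then applies it to a
Pisot unit in a real Galois extension of $\QQ$.

\item[(iv)] One can use restriction of scalars, as in Borel's example; we regard this
argument as folklore. For a real quadratic field $K$, view $\ngo\otimes K$ as a Lie algebra
over $\QQ$ and multiply its degree $i$ part by $u^i$, where $u\neq\pm1$ is a unit. The ring
of integers of $K$ gives integrality, and the isomorphism
$K\otimes\RR\simeq\RR\times\RR$ identifies the real Lie algebra and the eigenvalues.
\end{itemize}

Our aim is a proof which needs neither the computations of (i) and (ii) nor the field
theory of (iii) and (iv). We stay inside $\ngo^\RR\oplus\ngo^\RR$, but in place of a basis
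we start from the infinite family
$$
X(k)=(\lambda^kX,\lambda^{-k}X), \qquad k\in\ZZ,
$$
where, say, $\lambda+\lambda^{-1}=3$. The bracket adds the indices $k$ and the automorphism
shifts them, so the $\ZZ$-span of the family is at once an invariant Lie subring. All that
remains is discreteness, and this follows from the equation defining $\lambda$.

The examples themselves are not new, and we claim only this way of verifying them. The
closest published argument is (ii), which uses finitely many vectors of the same shape;
allowing every $k\in\ZZ$ is what removes the computations. Our subring is also the one
that (iv) produces from the ring $\ZZ[\lambda]$. For a reader who takes restriction of
scalars for granted, (iv) is about as short as our proof, and the gain over it is in what
is used: there is no number field, ring of integers, unit or conjugation, and no real Lie
algebra to identify afterwards.

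The proof is in $\S$\ref{constr}. The standard passage from Lie algebras to nilmanifolds,
which each of (i)--(iv) also requires, is proved in $\S$\ref{anonil}, so that we quote
nothing beyond the Baker--Campbell--Hausdorff formula.

\section{Anosov automorphisms of nilmanifolds}\label{anonil}

Let $M$ be a compact Riemannian manifold. A diffeomorphism $f$ of $M$ is {\it Anosov} if
$\mathrm{T}M$ is the direct sum of two continuous $\dif f$-invariant subbundles $E^+$ and
$E^-$, such that the iterates of $\dif f$ expand $E^+$ and contract $E^-$ at a uniform
exponential rate.

Let $G$ be a simply connected nilpotent Lie group with Lie algebra $\ggo$. The exponential
map identifies $G$ with $\ggo$, and the product becomes
\begin{equation}\label{bch}
U\ast V=U+V+P_2(U,V)+\dots+P_r(U,V),
\end{equation}
where $P_m$ is a fixed rational combination of iterated brackets with $m$ entries, each
involving both $U$ and $V$. This is the Baker--Campbell--Hausdorff formula (see
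\cite[$\S$1.2]{CG}). The inverse of $U$ is $-U$, and every automorphism $A$ of $\ggo$ is an
automorphism of $G$.

Suppose that $A\Gamma=\Gamma$ for a {\it lattice} $\Gamma$ of $G$, that is, a discrete
cocompact subgroup. Then $A$ induces a diffeomorphism $f$ of $G/\Gamma$. The
right-invariant vector fields trivialize the tangent bundle of $G/\Gamma$, and in this
trivialization $\dif f$ equals $A$ at every point. Hence $f$ is Anosov if $A$ is
hyperbolic, and it is then called an {\it Anosov automorphism}.

A finite-dimensional Lie algebra $\ggo$ is {\it graded} if
$\ggo=\ggo_1\oplus\dots\oplus\ggo_r$ with $[\ggo_i,\ggo_j]\subset\ggo_{i+j}$, where
$\ggo_i=0$ for $i>r$. Such an algebra is nilpotent. Elements of $\ggo_i$ are
{\it homogeneous of degree $i$}. A {\it $\ZZ$-basis} is a basis with integer structure
constants, and a {\it rational form} of a real Lie algebra is the $\QQ$-span of a basis
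with rational structure constants. The next lemma is the graded case of Mal'cev's
classical construction of lattices (compare \cite[Chapter 5]{CG}).

\begin{lemma}\label{lattice}
Let $\Lambda$ be the $\ZZ$-span of a homogeneous $\ZZ$-basis of a graded real Lie algebra
$\ggo$. Then $\Gamma=q\Lambda$ is a lattice of $G$ for some integer $q\geq1$.
\end{lemma}

\begin{proof}
Let $q$ be a common denominator of the coefficients in (\ref{bch}). For $U,V\in\Lambda$
and $m\geq2$ we have $P_m(qU,qV)=q^mP_m(U,V)\in q\Lambda$, so $\Gamma$ is a discrete
subgroup of $G$. Choose compact sets $C_i\subset\ggo_i$ with
$\ggo_i=C_i+(\Gamma\cap\ggo_i)$. By (\ref{bch}), right multiplication by $V\in\ggo_i$ adds
$V$ to the component of degree $i$ and does not change those of lower degree. Taking
$i=1,\dots,r$ in turn, we can therefore move any point of $G$ into the compact set
$C_1+\dots+C_r$ by elements of $\Gamma$.
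\end{proof}

\section{Construction of the examples}\label{constr}

\begin{theorem}[Lauret]\label{nn}
Let $\ngo$ be a graded rational Lie algebra, and let $N$ be the simply connected Lie group
with Lie algebra $\ngo^\RR$. Then $\ggo=\ngo^\RR\oplus\ngo^\RR$ has an Anosov rational
form, and $N\times N$ has a lattice $\Gamma$ such that $(N\times N)/\Gamma$ carries an
Anosov automorphism.
\end{theorem}

\begin{proof}
Take a homogeneous basis $X_1,\dots,X_d$ of $\ngo$, of degrees $w_1,\dots,w_d\geq 1$, and
multiply it by a common denominator of its structure constants. Its $\ZZ$-span $L$ then
satisfies $[L,L]\subset L$. Fix an integer $t\geq3$ and let $\lambda>1$ solve
$\lambda+\lambda^{-1}=t$. Since $\ngo$ is graded,
$$
A(X,Y)=(\lambda^iX,\lambda^{-i}Y), \qquad X,Y\in\ngo_i^\RR,
$$
defines a hyperbolic automorphism of $\ggo$.

Let $\Lambda\subset\ggo$ be the additive group generated by the vectors
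$X(k)=(\lambda^kX,\lambda^{-k}X)$ with $X\in L$ and $k\in\ZZ$, or equivalently by the
$X_j(k)$. We have
\begin{align}
[X(k),Y(l)]&=[X,Y](k+l), \label{bracket}\\
A\bigl(X_j(k)\bigr)&=X_j(k+w_j), \label{shift}\\
X(k+1)+X(k-1)&=t\,X(k). \label{rec}
\end{align}
By (\ref{bracket}), $[\Lambda,\Lambda]\subset\Lambda$. By (\ref{shift}), $A$ permutes the
$X_j(k)$, so $A\Lambda=\Lambda$. By (\ref{rec}), run forwards and backwards, $\Lambda$ is
the $\ZZ$-span of
$$
\beta=\{X_1(0),X_1(1),\dots,X_d(0),X_d(1)\},
$$
which is a basis of $\ggo$ because $\lambda\neq\lambda^{-1}$. Hence $\beta$ is a
$\ZZ$-basis in which the matrix of $A$ lies in $\Gl(2d,\ZZ)$, and the $\QQ$-span of $\beta$
is an Anosov rational form of $\ggo$.

Finally, $\beta$ is homogeneous for the grading $\ggo_i=\ngo_i^\RR\oplus\ngo_i^\RR$. Lemma
\ref{lattice} gives a lattice $\Gamma=q\Lambda$ of $N\times N$, and $A\Gamma=\Gamma$.
\end{proof}

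\begin{remark}\label{form}
In \cite[Theorem 3.1]{Lrt} the conclusion is worded as ``$\ngo\oplus\ngo$ is Anosov''. The
abstract and the proof there show that Theorem \ref{nn} is what is meant, and
\cite[$\S$1]{LW2} points out that the Anosov form need not be the rational direct sum.
Indeed, let $\hg_3$ be the $3$-dimensional rational Heisenberg algebra. In
$\hg_3\oplus\hg_3$, the images of the maps $\ad U$ of rank one are exactly the centers of
the two summands, so every automorphism $B$ permutes these two lines. Thus $B^2$ has a
rational eigenvalue, which must be $\pm1$ if $B$ is represented in $\Gl(6,\ZZ)$. So
$\hg_3\oplus\hg_3$ itself is not Anosov.
\end{remark}

\begin{example}
Take $t=2a$ with $a\geq2$ an integer, so that $\lambda=a+\sqrt{a^2-1}$. Then
$$
X_j(0)=(X_j,X_j), \qquad X_j(1)-aX_j(0)=\sqrt{a^2-1}\,(X_j,-X_j),
$$
and these vectors form the basis chosen in \cite{Lrt}. The automorphism is also the same,
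and its matrix lies in $\Sl(2d,\ZZ)$ because $\det A=1$. We thus recover every example
produced by \cite[Theorem 3.1]{Lrt}.
\end{example}

\begin{remark}\label{copies}
The same argument gives the extension to $s\geq2$ summands (see \cite{Lrt,LW,Dr}). Put
$$
p(x)=x(x-3)(x-6)\cdots(x-3(s-1))-1.
$$
For $0\leq j<s$, the product $p+1$ takes values of opposite signs and of absolute value at
least $2$ at the points $3j\pm1$. So $p$ has a root $\lambda_j\in(3j-1,3j+1)$. These $s$
roots are distinct, and none of them is $0$ or $\pm1$. Let $A$ act as $\lambda_j^i$ on the
degree $i$ part of the summand with index $j$, and set
$$
X(k)=(\lambda_0^kX,\dots,\lambda_{s-1}^kX).
$$
Then $A$ is a hyperbolic automorphism, and (\ref{bracket}) and (\ref{shift}) still hold.
In place of (\ref{rec}) we have the recurrence with characteristic polynomial $p$, which
runs over $\ZZ$ in both directions since $p$ is monic and $p(0)=-1$. So $\Lambda$ is
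spanned by the vectors $X_1(k),\dots,X_d(k)$ with $0\leq k<s$. They form a basis by
Vandermonde's determinant, and the proof ends as before.
\end{remark}

\end{document}
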